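\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\nr}{\mathrm{nr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question*}{Question}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{entry}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf The K\"unneth formula for stable cohomology \\ and products of unramified Brauer classes}}
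\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the K\"unneth formula fails for the stable cohomology of finite groups over an algebraically closed field of characteristic $0$. For every prime $p$ we construct a group of order $p^{2p+3}$ with a non-zero unramified Brauer class of order $p$ whose external square is zero. We deduce that the K\"unneth map for mod $p$ cohomological invariants of finite groups is, in general, neither injective nor surjective. The main ingredient is a vanishing theorem for cup products of Brauer classes, which is proved by a transfer argument.
\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $0$, let $p$ be a prime, and let $G$ be a finite group. A class in $H^*(G,\Z/p)$ can be evaluated on a $G$-torsor over a field $K \supset k$, and its value lies in the Galois cohomology of $K$. Some classes, such as Bocksteins, take the value zero on every torsor. The quotient of $H^*(G,\Z/p)$ by the ideal of all such classes is Bogomolov's {\em stable cohomology} $H^*_s(G)$ \cite{Bog92}. It is a subring of Serre's ring $\Inv^*(G)$ of mod $p$ cohomological invariants \cite{GMS}. It also contains the classes with which Saltman and Bogomolov showed that a field of invariants $k(V)^G$ need not be rational \cite{Saltman,Bog87}.

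If $H$ is a second finite group, the external product gives K\"unneth maps
\[
\kappa_s: H^*_s(G) \otimes H^*_s(H) \longrightarrow H^*_s(G \times H), \qquad
\kappa: \Inv^*(G) \otimes \Inv^*(H) \longrightarrow \Inv^*(G \times H).
\]
The K\"unneth formula of ordinary group cohomology shows that $\kappa_s$ is surjective. Bogomolov and B\"ohning proved that $\kappa_s$ is bijective provided that the stable cohomology of one of the two groups is detected by its abelian subgroups \cite[Lemma 1.3]{BB}. This hypothesis excludes the groups of Saltman and Bogomolov. To our knowledge, the following question has remained open.

\begin{question*}
Does the K\"unneth formula hold for the stable cohomology, or for the cohomological invariants, of arbitrary finite groups?
\end{question*}

We answer both parts of the question in the negative, at every prime.

\begin{thmintro}[See Theorem \ref{thm:noninjective}]
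\label{thmintro:noninjective}
For every prime $p$ there are a group $G$ of order $p^{2p+3}$ and a non-zero unramified class $\alpha \in H^2_s(G)$ such that $\alpha \times \alpha = 0$ in $H^4_s(G \times G)$.
\end{thmintro}

For $p = 2$ the group has order $128$. Since $\alpha$ is unramified, the theorem also shows that the K\"unneth map for the unramified cohomology of unirational varieties is not always injective (Corollary \ref{cor:unramified}).

The vanishing of $\alpha \times \alpha$ can be used to produce new invariants. Suppose $\alpha$ is the reduction of a class $\gamma$ with coefficients in $\Z/p^2$. Then $\gamma \times \gamma$ reduces to zero on every torsor, and so defines an invariant with coefficients in $\Z/p$. For a suitable group this invariant is not a sum of external products.

\begin{thmintro}[See Theorem \ref{thm:nonsurjective}]
\label{thmintro:nonsurjective}
For every prime $p$ there is a group $G'$ of order $p^{2p+8}$ such that the map
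\[
\kappa: \Inv^*(G') \otimes \Inv^*(G') \longrightarrow \Inv^*(G' \times G')
\]
is neither injective nor surjective in degree $4$.
\end{thmintro}

The next result describes the extent to which injectivity fails.

\begin{thmintro}[See Corollary \ref{cor:bidegrees} and Theorems \ref{thm:ubiquity} and \ref{thm:primepower}]
\label{thmintro:extent}
Fix a prime $p$.
\begin{itemize}
\item[A)] There exist finite groups $G$ and $H$ for which $\kappa_s$ is not injective on $H^i_s(G) \otimes H^j_s(H)$ if and only if $i \geq 2$ and $j \geq 2$.
\item[B)] Every finite group $\Gamma$ is the quotient of a finite group $\widetilde{\Gamma}$ by a $p$-subgroup, in such a way that $H^2_s(\Gamma) \to H^2_s(\widetilde{\Gamma})$ is injective and any two classes in its image have external product zero.
\item[C)] For every power $q$ of $p$, some finite $p$-group has an unramified stable class of degree $2$ and order $q$, with coefficients in $\Z/q$, whose external square is zero.
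\end{itemize}
\end{thmintro}

The proof of Theorem \ref{thmintro:noninjective} has three steps, one in each of the remaining sections.

First, in Section \ref{s:preliminaries}, we recall that an invariant of degree $2$ is an element of the Schur multiplier $H^2(G,k^*)$. Showing that such an invariant is non-zero is therefore a question about central extensions. We also show that the kernel of $\kappa$ involves only classes that vanish on all abelian subgroups.

Second, in Section \ref{s:identity}, we prove an identity in Galois cohomology. Suppose $\gamma \in \Br(K)$ is split by $K(\sqrt[p]{a},\sqrt[p]{b})$ and the symbol $(a,b)$ is zero. Suppose $\gamma'$, $a'$, $b'$ satisfy the same conditions. Then $p\gamma \cup p\gamma' = 0$ in $H^4(K,\Z/p)$, although no relation between the two sets of data is assumed (Corollary \ref{cor:bicyclic}). The proof compares the two sets of data over a finite extension, by means of Hilbert's Theorem 90, and transfers the result back to $K$.

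Third, in Section \ref{s:kunneth}, we write down a finite group whose torsors give rise to such data, and for which the resulting Brauer class is generically non-zero. The same section contains the proofs of Theorems \ref{thmintro:nonsurjective} and \ref{thmintro:extent}. The proof of Theorem \ref{thmintro:extent}C is independent of Section \ref{s:identity}. It uses Poincar\'e duality on a finite cover of a product of two surfaces, and so gives a second source of counterexamples.

\subsubsection*{Relationship with other work}
The closest earlier result is the lemma of Bogomolov and B\"ohning quoted above, and Proposition \ref{prop:kernel} is a restatement of their argument. Computations of cohomological invariants, for products of groups among others, can be found in \cite{GMS,Guillot}.

For general varieties it is easy to see that a product of non-zero classes can vanish at the generic point: the graph of an isogeny of degree $p$ between elliptic curves gives an example. In the other direction, Gabber proved non-vanishing results for products with a very general elliptic curve \cite[Appendix]{CT}. Examples coming from isogenies are not available for the varieties $V/G$, which have no unramified classes of degree $1$. Totaro \cite{Totaro} showed that non-trivial unramified cohomology prevents $BG$ from satisfying the K\"unneth formula for Chow groups against arbitrary varieties. Here the theory is different, and both factors are required to be classifying spaces.

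The device of imposing relations on Brauer classes by passing to a central extension is due to Saltman and Bogomolov \cite{Saltman,Bog87}. Corestrictions of multiples of Bocksteins, which we use in \S \ref{ss:primepower}, are a known source of classes that vanish on all torsors; see Peyre \cite{Peyre} in degree $3$ and Merkurjev--Scavia \cite{MS} in degree $2$.

\section{Preliminaries and reductions}
\label{s:preliminaries}
This section collects the known facts that we need. In Section \ref{ss:invariants} we fix notation and describe the invariants of degrees $1$ and $2$. In Section \ref{ss:multiplier} we recall the description of the unramified classes of degree $2$. In Section \ref{ss:abelian} we bound the kernel of the K\"unneth map.

\subsection{Stable cohomology and invariants}
\label{ss:invariants}

\begin{notation}
All fields contain $k$, and $q$ denotes a power of $p$. We choose primitive roots of unity $\zeta_q \in k$ with $\zeta_{pq}^p = \zeta_q$, and use them to identify $\Z/q$ with $\mu_q$. We put $\zeta = \zeta_p$. If coefficients are omitted from the notation, they are $\Z/p$. Unadorned tensor products are over $\F_p$.

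Let $E$ be an \'etale algebra over a field. For $u \in E^*$ we write $(u) \in H^1(E,\Z/q)$ for its Kummer class, and we put $(u_1,\ldots,u_n) = (u_1) \cup \cdots \cup (u_n)$. Since $-1$ is a $q$-th power, we have $(-1) = 0$ and $(u,u) = 0$.
\end{notation}

\begin{entry}[Invariants]
Let $G$ be a finite group. An element of $\Inv^n(G,\Z/q)$ is a rule that assigns to every $G$-torsor over a field $K$ a class in $H^n(K,\Z/q)$, compatibly with isomorphisms of torsors and with field extensions. Pulling back group cohomology classes gives a homomorphism $H^n(G,\Z/q) \to \Inv^n(G,\Z/q)$, whose image is $H^n_s(G,\Z/q)$.

If $V$ is a faithful representation of $G$ over $k$, we call $k(V)/k(V)^G$ a {\em generic torsor}. We use two facts from \cite[Part I, \S\S 11--12]{GMS}.
\begin{itemize}
\item[i)] An invariant that vanishes on a generic torsor is zero.
\item[ii)] If a torsor is defined over a smooth connected $k$-variety $X$, then the value of an invariant on its generic fiber has zero residue along every prime divisor of $X$.
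\end{itemize}
By (i), the group $H^n_s(G,\Z/q)$ is also the image of $H^n(G,\Z/q)$ in $H^n(k(V)^G,\Z/q)$, which is the usual definition. An invariant is {\em unramified} if its value on a generic torsor has zero residue at every discrete valuation of $k(V)^G$ over $k$.

A $(G \times H)$-torsor is a pair $(T,T')$ consisting of a $G$-torsor and an $H$-torsor. The external product of invariants is defined by $(\xi \times \eta)(T,T') = \xi(T) \cup \eta(T')$. This defines $\kappa$, and $\kappa_s$ is its restriction to stable cohomology.
\end{entry}

\begin{lem}
\label{lem:lowdegree}
We have $\Inv^0(G,\Z/q) = \Z/q$ and $\Inv^1(G,\Z/q) = \Hom(G,\Z/q)$. The inclusion $\mu_q \subset k^*$ induces an isomorphism
\[
H^2_s(G,\Z/q) = \Inv^2(G,\Z/q) \cong H^2(G,k^*)[q].
\]
\end{lem}

\begin{proof}
Choose $V$ so that $G$ acts freely on an invariant open set $V^\circ$ whose complement has codimension at least $2$. By (i), (ii) and purity, evaluation on the generic torsor embeds the three groups of invariants in $\Z/q$, in $H^1(V^\circ/G,\Z/q)$ and in $\Br(V^\circ/G)[q]$, respectively.

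The variety $V^\circ$ is simply connected, its units are constant, and its Picard and Brauer groups are zero. The Hochschild--Serre spectral sequence therefore gives $H^1(V^\circ/G,\Z/q) = \Hom(G,\Z/q)$ and $\Br(V^\circ/G) = H^2(G,k^*)$. Since $H^2(G,\mu_q)$ maps onto $H^2(G,k^*)[q]$, every element of the three target groups is the value of a stable class.
\end{proof}

If $\xi$ is an element of $H^2(G,\Z/q)$ or of $\Inv^2(G,\Z/q)$, we write $[\xi]$ for its class in $H^2(G,k^*)$. The latter group is written additively.

\subsection{Central extensions and unramified classes}
\label{ss:multiplier}
Let $\delta \in H^2(G,k^*)$, and suppose $g,h \in G$ commute. We write $\delta\langle g,h \rangle \in k^*$ for the commutator of lifts of $g$ and $h$ to the central extension defined by $\delta$. On an abelian subgroup $A$ this pairing is bimultiplicative, and it is trivial if and only if $\delta|_A = 0$. The {\em Bogomolov multiplier} $B_0(G) \subset H^2(G,k^*)$ consists of the classes that vanish on all abelian subgroups.

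\begin{thm}[{Bogomolov \cite{Bog87}}]
\label{thm:bogomolov}
An invariant $\xi \in \Inv^2(G,\Z/q)$ is unramified if and only if $[\xi] \in B_0(G)$.
\end{thm}

The following statement is the dual of Ganea's exact sequence in group homology.

\begin{prop}[{\cite{Ganea}}]
\label{prop:ganea}
If $Z$ is a central subgroup of a finite group $G$, there is an exact sequence
\[
\Hom(Z,k^*) \longrightarrow H^2(G/Z,k^*) \longrightarrow H^2(G,k^*) \longrightarrow \Hom(G^{\mathrm{ab}} \otimes_{\Z} Z,k^*).
\]
The first map pushes out the extension along a character, the second is inflation, and the third sends $\delta$ to the pairing $(g,z) \mapsto \delta\langle g,z \rangle$.
\end{prop}

\subsection{Restriction to abelian subgroups}
\label{ss:abelian}
Let $A = \Z/n_1 \times \cdots \times \Z/n_m$. Adjoining an $n_i$-th root of $t_i$ for each $i$ gives a generic $A$-torsor $T_A$ over $k(t) = k(t_1,\ldots,t_m)$. This torsor extends to the torus $\gm^m$. For $I = \{i_1 < \cdots < i_r\}$, put $(t_I) = (t_{i_1},\ldots,t_{i_r})$.

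Let $F$ be a field. The residue sequence for a rational function field \cite[Part I, \S 9]{GMS}, applied to one variable at a time, shows the following. The classes in $H^*(F(t),\Z/q)$ that have no residues on the torus form a free $H^*(F,\Z/q)$-module with basis $\{(t_I)\}$. Taking $F = k$, we see that every $\xi \in \Inv^*(A,\Z/q)$ satisfies
\begin{equation}
\label{eqn:abelian}
\xi(T_A) = \sum_I m_I (t_I) \qquad \text{with } m_I \in \Z/q.
\end{equation}

\begin{lem}
\label{lem:abelian}
If $A$ is a finite abelian group and $H$ is any finite group, then the map $\kappa: \Inv^*(A) \otimes \Inv^*(H) \to \Inv^*(A \times H)$ is injective.
\end{lem}

\begin{proof}
Let $T_H$ be a generic $H$-torsor, defined over a field $F$. Evaluation on $T_A$ embeds $\Inv^*(A)$ in the $\F_p$-span $\Lambda$ of the classes $(t_I)$. Evaluation on $T_H$ embeds $\Inv^*(H)$ in $H^*(F)$. The composite of $\kappa$ with evaluation on $(T_A,T_H)$ over $F(t)$ is then a restriction of the injective map $\Lambda \otimes H^*(F) \to H^*(F(t))$.
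\end{proof}

Write $D^*(G) \subset \Inv^*(G)$ for the ideal of invariants whose restriction to every abelian subgroup is zero.

\begin{prop}[{cf. \cite[Lemma 1.3]{BB}}]
\label{prop:kernel}
The kernel of $\kappa: \Inv^*(G) \otimes \Inv^*(H) \to \Inv^*(G \times H)$ is contained in
\[
\bigoplus_{i,j \geq 2} D^i(G) \otimes D^j(H).
\]
In particular, $\kappa_s$ is bijective in total degree at most $3$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:abelian}, an element of the kernel maps to zero in $\Inv^*(A) \otimes \Inv^*(H)$ for each of the finitely many abelian subgroups $A$ of $G$. It therefore lies in $D^*(G) \otimes \Inv^*(H)$. By symmetry it lies in $\Inv^*(G) \otimes D^*(H)$, and hence in $D^*(G) \otimes D^*(H)$. Finally, $D^0$ and $D^1$ are zero by Lemma \ref{lem:lowdegree}.
\end{proof}

\begin{lem}
\label{lem:squarezero}
Suppose $\xi \in \Inv^2(G,\Z/q)$ has order $q$ and $\xi \times \xi = 0$. Then $[\xi] \in B_0(G)$, and so $\xi$ is unramified.
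\end{lem}

\begin{proof}
Let $A \subset G$ be abelian, and write $\xi|_A(T_A) = \sum m_I (t_I)$ as in \eqref{eqn:abelian}. Let $T_G$ be a generic $G$-torsor, defined over a field $F$. By hypothesis, $\sum m_I (t_I) \cup \xi(T_G) = 0$ over $F(t)$. Thus $m_I\,\xi(T_G) = 0$ for every $I$. As $\xi(T_G)$ has order $q$, every $m_I$ is zero, and $\xi|_A = 0$. The result follows from Lemma \ref{lem:lowdegree} and Theorem \ref{thm:bogomolov}.
\end{proof}

\section{Transfers and cup products of Brauer classes}
\label{s:identity}
Throughout this section $K$ is a field containing $k$, and cohomology has coefficients in $\Z/p$. In Section \ref{ss:decomposition} we decompose a symbol whose two entries are norms from two unrelated cyclic extensions. In Section \ref{ss:vanishing} we use this decomposition to prove the main result of the section, Theorem \ref{thm:vanishing}. We work with \'etale algebras, so that no assumption of linear disjointness is needed.

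\subsection{Symbols whose entries are norms}
\label{ss:decomposition}
Let $L$ and $L'$ be cyclic Galois $K$-algebras of degree $p$, with Galois groups generated by $\sigma$ and $\sigma'$. Put $B = L \otimes_K L'$. This is a Galois $K$-algebra with group $\langle \sigma \rangle \times \langle \sigma' \rangle$, where $\sigma$ acts trivially on $L'$ and $\sigma'$ acts trivially on $L$.

\begin{prop}
\label{prop:decomposition}
If $b \in N_{L/K}(L^*)$ and $b' \in N_{L'/K}(L'^*)$, then there exist $u,u' \in B^*$ such that
\[
(b,b') = (b,\sigma(u)/u) + (b',\sigma'(u')/u') \quad \text{in } H^2(B).
\]
\end{prop}

\begin{proof}
Write $b = N_{L/K}(z)$ and $b' = N_{L'/K}(z')$, and put $\rho = \sigma\sigma'$. Consider the \'etale algebra
\[
M = B[r]/(r^p - b/b').
\]
Extend $\sigma$ and $\sigma'$ to $M$ by letting them fix $r$. Then $M$ is a Galois algebra over $M^{\rho}$ with group $\langle \rho \rangle$ of order $p$. We have
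\[
\prod_{i=0}^{p-1} \rho^i\Bigl(\frac{z}{z'r}\Bigr) = \frac{b}{b'r^p} = 1.
\]
Hilbert's Theorem 90 holds for $M/M^\rho$, because $\Pic(M^{\rho}) = 0$. Hence there is $w \in M^*$ with $z/(z'r) = \rho(w)/w$.

Put $W = N_{M/B}(w)$. The norm $N_{M/B}$ commutes with $\rho$ and sends $r$ to $\pm b/b'$. Therefore $\rho(W)/W = \pm (z/z')^p\, b'/b$, which gives
\begin{equation}
\label{eqn:hilbert}
(b'/b) = (\rho(W)/W) \quad \text{in } H^1(B).
\end{equation}
On the other hand, the projection formula gives $(b/b',W) = \cores_{M/B}(r^p,w) = 0$. Applying $\sigma'$, we also get $(b/b',\sigma'(W)) = 0$. It follows that
\begin{equation}
\label{eqn:swap}
(b,\sigma'(W)/W) = (b',\sigma'(W)/W).
\end{equation}

Now take $u = \sigma'(W)$ and $u' = W$, so that $\rho(W)/W = (\sigma(u)/u)\cdot(\sigma'(u')/u')$. Using $(b,b) = 0$, then \eqref{eqn:hilbert}, and then \eqref{eqn:swap}, we obtain
\[
\begin{split}
(b,b') = (b,b'/b) &= (b,\sigma(u)/u) + (b,\sigma'(u')/u') \\
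&= (b,\sigma(u)/u) + (b',\sigma'(u')/u').
\end{split}
\]
\end{proof}

\subsection{The vanishing theorem}
\label{ss:vanishing}

\begin{defn}
\label{defn:admissible}
A class $\alpha \in H^2(K)$ is {\em admissible} if there are a cyclic Galois $K$-algebra $L$ of degree $p$ and elements $b \in K^*$ and $y \in L^*$ such that
\begin{itemize}
\item[i)] $b$ is a norm from $L$,
\item[ii)] the class $(b,y) \in H^2(L)$ is fixed by the Galois group of $L/K$, and
\item[iii)] $\alpha = \cores_{L/K}(b,y)$.
\end{itemize}
\end{defn}

\begin{thm}
\label{thm:vanishing}
If $\alpha,\alpha' \in H^2(K)$ are admissible, then $\alpha \cup \alpha' = 0$ in $H^4(K)$.
\end{thm}

\begin{proof}
Choose $(L,b,y)$ for $\alpha$ and $(L',b',y')$ for $\alpha'$ as in the definition, and keep the notation of \S \ref{ss:decomposition}. Base change and the projection formula give
\[
\alpha \cup \alpha' = \cores_{B/K}(b,y,b',y') = -\cores_{B/K}(b,b',y,y').
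\]
By Proposition \ref{prop:decomposition}, it is enough to prove that
\[
\cores_{B/K}(b,\sigma(u)/u,y,y') = 0 \qquad \text{and} \qquad \cores_{B/K}(b',\sigma'(u')/u',y,y') = 0
\]
for all $u,u' \in B^*$.

Condition (ii) says that $(b,y) = (b,\sigma(y))$. Since $\sigma$ fixes $b$ and $y'$, graded commutativity yields
\[
(b,\sigma(u),y,y') = (b,\sigma(u),\sigma(y),y') = \sigma\bigl((b,u,y,y')\bigr).
\]
Thus $(b,\sigma(u)/u,y,y')$ lies in the image of $\sigma - 1$ on $H^4(B)$, and this image is killed by $\cores_{B/K}$. In the same way, $(b',\sigma'(u')/u',y,y')$ is the image of $(b',u',y,y')$ under $\sigma' - 1$, so its corestriction is also zero.
\end{proof}

\begin{cor}
\label{cor:bicyclic}
Let $\gamma,\gamma' \in \Br(K)$ be split by $K(\sqrt[p]{a},\sqrt[p]{b})$ and $K(\sqrt[p]{a'},\sqrt[p]{b'})$, respectively, and assume $(a,b) = (a',b') = 0$. Then $p\gamma$ and $p\gamma'$ lie in $H^2(K) = \Br(K)[p]$, and $p\gamma \cup p\gamma' = 0$.
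\end{cor}

\begin{proof}
Let $L = K[T]/(T^p - a)$. The element $b$ is a norm from $L$ because $(a,b) = 0$. The class $\gamma_L$ is split by adjoining a $p$-th root of $b$, so $\gamma_L = (b,y)$ for some $y \in L^*$. This class is Galois invariant and has corestriction $p\gamma$. Hence $p\gamma$ is admissible, and so is $p\gamma'$.
\end{proof}

\section{Failure of the K\"unneth formula}
\label{s:kunneth}
We now prove the theorems stated in the introduction. In Section \ref{ss:group} we construct a finite group with a non-zero invariant all of whose values are admissible. Sections \ref{ss:injectivity} and \ref{ss:surjectivity} treat the kernel and the cokernel of the K\"unneth map. Section \ref{ss:primepower} treats coefficients $\Z/q$.

\subsection{A group of order $p^{2p+3}$}
\label{ss:group}
Let $U$ be the group of upper unitriangular $3 \times 3$ matrices over $\F_p$. The entries $a(g) = g_{12}$ and $b(g) = g_{23}$ are homomorphisms $U \to \F_p$. The formula $(gg')_{13} = g_{13} + g'_{13} + a(g)b(g')$ shows that
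\begin{equation}
\label{eqn:heisenberg}
a \cup b = 0 \quad \text{in } H^2(U).
\end{equation}

Let $R = \F_p[x]/(x^p - 1)$ and $N = R \oplus R$. The two automorphisms $(m,n) \mapsto (xm,xn)$ and $(m,n) \mapsto (m,n + (x-1)m)$ of $N$ commute and have order $p$. We may therefore let $U$ act on $N$ by
\[
{}^g(m,n) = \bigl(x^{a(g)}m,\ x^{a(g)}(n + b(g)(x-1)m)\bigr).
\]

\begin{defn}
\label{defn:group}
Put $G = N \rtimes U$, a group of order $p^{2p+3}$, and regard $a$ and $b$ as characters of $G$. Let $c: G \to \F_p$ be the character that sends $(m,n)g$ to the value $m(1)$ of $m$ at $x = 1$. Define
\[
\alpha = b \cup c \in H^2(G).
\]
\end{defn}

The symbols $G$ and $\alpha$ keep this meaning until the end of \S \ref{ss:surjectivity}.

\begin{lem}
\label{lem:admissible}
The value of $\alpha$ on any $G$-torsor over a field is admissible.
\end{lem}

\begin{proof}
Let $G_0 \subset G$ be the kernel of $a$, and let $\lambda: R \to \F_p$ take the coefficient of $1$ in the basis $1,x,\ldots,x^{p-1}$. Multiplication in $G_0$ is given by
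\[
(m,n)g \cdot (m',n')g' = \bigl(m + m',\ n + n' + b(g)(x-1)m'\bigr)\,gg'.
\]
Hence the functions $y_i((m,n)g) = \lambda(x^i m)$, for $i \in \Z/p$, are characters of $G_0$. They are permuted cyclically by $G/G_0$. The function $h((m,n)g) = \lambda(n)$ satisfies
\[
h(ss') - h(s) - h(s') = b(s)\,(y_1 - y_0)(s') \qquad \text{for all } s,s' \in G_0.
\]
So $b \cup y_1 = b \cup y_0$ in $H^2(G_0)$. In other words, $b \cup y_0$ is fixed by $G/G_0$.

We claim that $\cores_{G_0}^G(y_0) = c$. The restriction of $\cores_{G_0}^G(y_0)$ to $N$ is the sum of the $y_i$, and this sum agrees with $c$ on $N$. Since $G = G_0U$, the double coset formula shows that its restriction to $U$ is the corestriction of $y_0|_{G_0 \cap U}$, which is zero. As $c$ also vanishes on $U$, the claim follows. The projection formula now gives $\alpha = \cores_{G_0}^G(b \cup y_0)$.

Let $T$ be a $G$-torsor over a field $K$. Then $T/G_0$ is the spectrum of a cyclic Galois $K$-algebra $L$ of degree $p$, whose class in $H^1(K)$ is $a(T)$, and $T$ is a $G_0$-torsor over $L$. The evaluation maps $H^*(G) \to H^*(K)$ and $H^*(G_0) \to H^*(L)$ commute with products, restriction, corestriction and the action of $G/G_0$. Choose elements of $K^*$ and $L^*$ whose Kummer classes are the values of $b$ and $y_0$. Conditions (ii) and (iii) of Definition \ref{defn:admissible} follow from the two preceding paragraphs. Condition (i) is equivalent to $a(T) \cup b(T) = 0$, which holds by \eqref{eqn:heisenberg}.
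\end{proof}

The next lemma shows that $\alpha$ is non-zero in stable cohomology. The stronger statement will be used in \S \ref{ss:surjectivity}.

\begin{lem}
\label{lem:nondivisible}
There is no class $\delta \in H^2(G,k^*)$ with $\delta|_N = 0$ and $p\delta = [\alpha]$. In particular, $[\alpha] \neq 0$.
\end{lem}

\begin{proof}
Suppose such a class $\delta$ exists, and let $E$ be the corresponding central extension of $G$ by $k^*$. Since $\delta|_N = 0$, the inclusion of $N$ in $G$ lifts to a homomorphism $t: N \to E$. For $g \in G$ with lift $\tilde{g} \in E$, the map
\[
\nu \longmapsto \tilde{g}\,t(\nu)\,\tilde{g}^{-1}\,t(g\nu g^{-1})^{-1}
\]
is a homomorphism $N \to k^*$. It takes values in $\mu_p$, because $N$ is killed by $p$. Consequently $t$ becomes equivariant for conjugation in the extension $E/\mu_p$. This extension represents $p\delta = [\alpha]$.

The extension representing $[\alpha]$ is the set $k^* \times G$ with product
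\[
(z,s)(z',s') = \bigl(zz'\zeta^{b(s)c(s')},\ ss'\bigr).
\]
Since $b$ vanishes on $N$, a homomorphic lift of $N$ has the form $\nu \mapsto (f(\nu),\nu)$ for a character $f: N \to k^*$. It is equivariant under $g \in U$ if and only if $(1,g)(f(\nu),\nu) = (f({}^g\nu),{}^g\nu)(1,g)$ for all $\nu \in N$, that is,
\[
f({}^g\nu) = f(\nu)\,\zeta^{b(g)c(\nu)}.
\]
Take $g$ with $a(g) = 1$ and $b(g) = 0$, and $\nu = (0,1)$. This gives $f(0,x-1) = 1$. Now take $g$ with $a(g) = 0$ and $b(g) = 1$, and $\nu = (1,0)$. This gives $f(0,x-1) = \zeta$, a contradiction.

The last assertion of the lemma is the case $\delta = 0$.
\end{proof}

\subsection{The kernel of the K\"unneth map}
\label{ss:injectivity}

\begin{thm}
\label{thm:noninjective}
The image of $\alpha$ in $H^2_s(G)$ is non-zero and unramified, and $\alpha \times \alpha = 0$ in $H^4_s(G \times G)$. In particular, the map $\kappa_s: H^*_s(G) \otimes H^*_s(G) \to H^*_s(G \times G)$ is not injective.
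\end{thm}

\begin{proof}
The image of $\alpha$ is non-zero by Lemmas \ref{lem:lowdegree} and \ref{lem:nondivisible}. Let $T$ and $T'$ be $G$-torsors over a field $K$. The classes $\alpha(T)$ and $\alpha(T')$ are admissible by Lemma \ref{lem:admissible}, so $\alpha(T) \cup \alpha(T') = 0$ by Theorem \ref{thm:vanishing}. Thus the invariant $\alpha \times \alpha$ is zero. Lemma \ref{lem:squarezero} then shows that $[\alpha] \in B_0(G)$ and that $\alpha$ is unramified.
\end{proof}

\begin{cor}
\label{cor:unramified}
For every prime $p$ there is a smooth projective unirational $k$-variety $X$ such that the external product $H^2_{\nr}(X,\Z/p) \otimes H^2_{\nr}(X,\Z/p) \to H^4_{\nr}(X \times X,\Z/p)$ is not injective.
\end{cor}

\begin{proof}
Take for $X$ a smooth projective model of $V/G$, where $V$ is a faithful representation of $G$, and evaluate $\alpha$ on the generic torsor.
\end{proof}

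\begin{cor}
\label{cor:bidegrees}
Given $i$ and $j$, there exist finite groups $H_1$ and $H_2$ for which $\kappa_s$ is not injective on $H^i_s(H_1) \otimes H^j_s(H_2)$ if and only if $i \geq 2$ and $j \geq 2$.
\end{cor}

\begin{proof}
The condition is necessary by Proposition \ref{prop:kernel}. For $i \geq 2$, let $\tau_i$ be the product of the coordinate characters of $(\Z/p)^{i-2}$. Its value on the generic torsor is $(t_1,\ldots,t_{i-2})$, which is non-zero. By Lemma \ref{lem:abelian}, the class $\tau_i \times \alpha$ is non-zero in $H^i_s((\Z/p)^{i-2} \times G)$. The external product of $\tau_i \times \alpha$ and $\tau_j \times \alpha$ is a multiple of $\alpha \times \alpha$, and is therefore zero.
\end{proof}

\begin{thm}
\label{thm:ubiquity}
Let $\Gamma$ be a finite group. There is a surjection of finite groups $\widetilde{\Gamma} \to \Gamma$, whose kernel is a $p$-group, with the following properties. The map $H^2_s(\Gamma) \to H^2_s(\widetilde{\Gamma})$ is injective, its image consists of unramified classes, and any two classes in its image have external product zero in $H^4_s(\widetilde{\Gamma} \times \widetilde{\Gamma})$.
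\end{thm}

\begin{proof}
Choose $\xi_1,\ldots,\xi_r \in H^2(\Gamma)$ whose images form a basis of $H^2_s(\Gamma)$. Let $\alpha_i \in H^2(G^r)$ be the pullback of $\alpha$ from the $i$-th factor. Define $\widetilde{\Gamma}$ to be the central extension of $\Gamma \times G^r$ by $(\Z/p)^r$ with class $(\xi_1 - \alpha_1,\ldots,\xi_r - \alpha_r)$. The kernel of $\widetilde{\Gamma} \to \Gamma$ is a $p$-group. In $H^2(\widetilde{\Gamma})$ we have $\xi_i = \alpha_i$. Since $[\alpha] \in B_0(G)$ and the invariant $\alpha \times \alpha$ is zero, the classes $\xi_i$ become unramified, and their external products vanish.

It remains to prove injectivity. Suppose $\sum m_i [\xi_i]$, with $m_i \in \F_p$, becomes zero in $H^2(\widetilde{\Gamma},k^*)$. By Proposition \ref{prop:ganea} there are $n_i \in \F_p$ with
\[
\sum m_i[\xi_i] = \sum n_i([\xi_i] - [\alpha_i]) \quad \text{in } H^2(\Gamma \times G^r,k^*).
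\]
Restricting to the $i$-th copy of $G$ gives $n_i = 0$. Restricting to $\Gamma$ then gives $m_i = 0$ for all $i$.
\end{proof}

\subsection{The cokernel of the K\"unneth map}
\label{ss:surjectivity}
We first enlarge $G$ so that $\alpha$ lifts to coefficients $\Z/p^2$. A bar denotes reduction from $\Z/p^2$ to $\Z/p$, and $\iota$ denotes the map induced by multiplication by $p$ from $\Z/p$ to $\Z/p^2$. With our conventions, classes of degree $2$ satisfy $[\bar{\xi}] = p[\xi]$ and $[\iota(\eta)] = [\eta]$. In all degrees we have $\iota(\eta) \cup \xi = \iota(\eta \cup \bar{\xi})$.

\begin{defn}
Let $C = (\Z/p^2)^2$, with basis $e_1,e_2$, and let $\gamma \in H^2(C,\Z/p^2)$ be the cup product of the two coordinate characters. Define $G'$ to be the central extension of $G \times C$ by $\Z/p$ with class $\alpha - \bar{\gamma}$. It has order $p^{2p+8}$, and $\bar{\gamma} = \alpha$ in $H^2(G')$.
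\end{defn}

\begin{lem}
\label{lem:nondivisibleII}
The class $[\alpha] \in H^2(G',k^*)$ lies in $B_0(G')$ but not in $pB_0(G')$.
\end{lem}

\begin{proof}
The first assertion holds because $[\alpha] \in B_0(G)$. Suppose that $[\alpha] = p\delta$ with $\delta \in B_0(G')$. All commutator pairings of $\delta$ are trivial. By Proposition \ref{prop:ganea}, $\delta$ is therefore the inflation of a class $\delta_0 \in H^2(G \times C,k^*)$, and there is $j \in \F_p$ with
\[
p\delta_0 = [\alpha] + j([\alpha] - [\bar{\gamma}]).
\]
Moreover, $\delta_0\langle g,h \rangle = 1$ whenever $g$ and $h$ have commuting lifts to $G'$. Commuting elements $g,h \in G \times C$ have commuting lifts exactly when $[\alpha - \bar{\gamma}]\langle g,h \rangle = 1$.

This last condition holds for every pair of commuting elements of $G$, since $[\alpha] \in B_0(G)$. Hence $\delta_0|_G \in B_0(G)$, and in particular $\delta_0|_N = 0$. As $p\delta_0|_G = (1 + j)[\alpha]$, Lemma \ref{lem:nondivisible} forces $j = -1$. Thus $p\delta_0 = [\bar{\gamma}]$.

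The condition also holds for the elements $e_1$ and $pe_2$ of $C$. We conclude that
\[
1 = \delta_0\langle e_1,pe_2 \rangle = (p\delta_0)\langle e_1,e_2 \rangle = [\bar{\gamma}]\langle e_1,e_2 \rangle.
\]
This is a contradiction, because the right-hand side is a primitive $p$-th root of unity.
\end{proof}

\subsubsection*{A secondary invariant}
The norm residue theorem of Rost and Voevodsky \cite{Voevodsky} implies that $H^n(K)$ is generated by symbols, for every field $K$ and every $n$. Reduction $H^n(K,\Z/p^2) \to H^n(K)$ is therefore surjective in all degrees, and the sequences
\begin{equation}
\label{eqn:blochkato}
0 \longrightarrow H^n(K) \stackrel{\iota}{\longrightarrow} H^n(K,\Z/p^2) \longrightarrow H^n(K) \longrightarrow 0
\end{equation}
are exact. So an invariant with coefficients in $\Z/p^2$ whose reduction is zero equals $\iota(\eta)$ for a unique invariant $\eta$ with coefficients in $\Z/p$.

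The invariant $\gamma \times \gamma$ of $G' \times G'$ has reduction $\alpha \times \alpha$, which is zero by Theorem \ref{thm:noninjective}. We may thus define
\[
\theta \in \Inv^4(G' \times G') \qquad \text{by the equation} \qquad \iota(\theta) = \gamma \times \gamma.
\]

\begin{thm}
\label{thm:nonsurjective}
The map $\kappa: \Inv^*(G') \otimes \Inv^*(G') \to \Inv^*(G' \times G')$ is neither injective nor surjective. More precisely, $\alpha \otimes \alpha$ is a non-zero element of its kernel, and $\theta$ is not in its image.
\end{thm}

\begin{proof}
The invariant $\alpha$ of $G'$ is non-zero by Lemma \ref{lem:nondivisibleII}, and $\alpha \times \alpha = 0$. This proves the statement about the kernel.

\noindent {\em Step 1.} We compute the restriction of $\theta$ to $A \times G'$, where $A$ is an abelian subgroup of $G'$. The invariant $\gamma|_A$ has reduction $\alpha|_A = 0$. Hence $\gamma|_A = \iota(\gamma_A)$ for a unique $\gamma_A \in \Inv^2(A)$. Then
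\[
\iota(\theta|_{A \times G'}) = \iota(\gamma_A) \times \gamma = \iota(\gamma_A \times \alpha).
\]
By \eqref{eqn:blochkato}, we have $\theta|_{A \times G'} = \gamma_A \times \alpha$.

\noindent {\em Step 2.} Suppose $\theta = \sum_i \xi_i \times \eta_i$, where $\xi_i,\eta_i \in \Inv^*(G')$ are homogeneous and their degrees add up to $4$. By Step 1 and Lemma \ref{lem:abelian}, for every abelian subgroup $A$ we have
\[
\sum_i \xi_i|_A \otimes \eta_i = \gamma_A \otimes \alpha \quad \text{in } \Inv^*(A) \otimes \Inv^*(G').
\]
Choose a linear map $\ell: \Inv^*(G') \to \F_p$ that vanishes in degrees other than $2$ and sends $\alpha$ to $1$. Put $\xi = \sum_i \ell(\eta_i)\xi_i$. This is an element of $\Inv^2(G')$, and it does not depend on $A$. Applying $1 \otimes \ell$ to the displayed equation gives $\xi|_A = \gamma_A$ for every $A$.

It follows that the invariant $\gamma - \iota(\xi)$ vanishes on all abelian subgroups of $G'$. By Lemma \ref{lem:lowdegree}, it corresponds to a class $\delta = [\gamma] - [\xi] \in B_0(G')$. But $p\delta = [\bar{\gamma}] = [\alpha]$, and this contradicts Lemma \ref{lem:nondivisibleII}.
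\end{proof}

\subsection{Poincar\'e duality and prime power coefficients}
\label{ss:primepower}
Theorem \ref{thm:nonsurjective} shows that an external square which vanishes modulo $p$ can be non-zero modulo $p^2$. We finish by constructing classes of arbitrary $p$-power order whose external squares vanish.

Recall that a discrete group $\pi$ is {\em good} if $H^*(\widehat{\pi},M) \to H^*(\pi,M)$ is bijective for every finite $\pi$-module $M$, where $\widehat{\pi}$ is the profinite completion. Fundamental groups of closed orientable surfaces are good. So are products of two such groups, and so are subgroups of finite index in such products; see \cite[I.2.6]{Serre} and \cite[\S 3]{GJZ}.

\begin{thm}
\label{thm:primepower}
For every power $q > 1$ of $p$ there are a finite $p$-group $H$ and an unramified class $\omega \in H^2_s(H,\Z/q)$ of order $q$ such that $\omega \times \omega = 0$ in $H^4_s(H \times H,\Z/q)$.
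\end{thm}

\begin{proof}
Let $\Sigma$ be a closed oriented surface of genus $2$, with fundamental group
\[
\pi = \langle x_1,y_1,x_2,y_2 \mid [x_1,y_1][x_2,y_2] \rangle.
\]
Let $\omega \in H^2(\pi,\Z/q)$ be the class that takes the value $1$ on $[\Sigma]$.

\noindent {\em Step 1.} We construct a subgroup of finite index in $\pi \times \pi$ that carries a Bockstein of order $q$. Let $U_q$ be the group of upper unitriangular $3 \times 3$ matrices over $\Z/q$. Its center is $Z \cong \Z/q$, and $Q = U_q/Z$ is isomorphic to $(\Z/q)^2$. Define $\phi: \pi \to U_q$ by sending $x_1$ and $x_2$ to the elementary matrices $1 + E_{12}$ and $1 + E_{23}$, and sending $y_1$ and $y_2$ to $1$. Put
\[
\Gamma = \pi \times_Q \pi \subset \pi \times \pi.
\]
The formula $\chi(g,h) = \phi(g)\phi(h)^{-1}$ defines a homomorphism $\chi: \Gamma \to Z = \Z/q$. It sends the element $s = ([x_1,x_2],1)$ of $\Gamma$ to a generator of $\Z/q$.

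We claim that $s^q \in [\Gamma,\Gamma]$. Let $\pi_0$ be the kernel of $\pi \to Q$. The group $\Gamma$ contains the diagonal and $\pi_0 \times 1$, so $[\Gamma,\Gamma]$ contains $[\pi,\pi_0] \times 1$. The elements $[x_1,x_2]$ and $x_1^q$ lie in $\pi_0$, and are therefore central in $\pi/[\pi,\pi_0]$. In that group we thus have $[x_1,x_2]^q = [x_1^q,x_2] = 1$, which proves the claim.

Let $\beta$ be the connecting homomorphism for $0 \to \Z/q \to \Z/q^2 \to \Z/q \to 0$. Suppose $m\beta(\chi) = 0$ for an integer $m$. Then $m\chi$ lifts to a homomorphism $\Gamma \to \Z/q^2$. By the claim, this lift sends $s$ into $q\Z/q^2\Z$. Hence $m\chi(s) = 0$, and $q$ divides $m$. So $\beta(\chi) \in H^2(\Gamma,\Z/q)$ has order $q$.

\noindent {\em Step 2.} We express $\omega \times \omega$ as a corestriction. The subgroup $\Gamma$ corresponds to a connected finite cover of $\Sigma \times \Sigma$, which is a closed oriented aspherical $4$-manifold. By Poincar\'e duality, the cup product on $H^2(\Gamma,\Z/q)$ is a perfect pairing with values in $H^4(\Gamma,\Z/q) \cong \Z/q$. Since $\beta(\chi)$ has order $q$, cup product with $\beta(\chi)$ maps $H^2(\Gamma,\Z/q)$ onto $H^4(\Gamma,\Z/q)$. Corestriction from $\Gamma$ to $\pi \times \pi$ is bijective in degree $4$, as it takes the class of a point to the class of a point. There is therefore a class $\eta \in H^2(\Gamma,\Z/q)$ with
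\begin{equation}
\label{eqn:corestriction}
\omega \times \omega = \cores_{\Gamma}^{\pi \times \pi}\bigl(\beta(\chi) \cup \eta\bigr).
\end{equation}

\noindent {\em Step 3.} We pass to a finite quotient. Let $P$ range over the normal subgroups of finite index in $\pi$ that are contained in the kernel of $\phi$. The groups $P \times P$ are cofinal among the subgroups of finite index in $\pi \times \pi$, and in $\Gamma$. By goodness, the cohomology groups of $\pi$, $\Gamma$ and $\pi \times \pi$ with coefficients in $\Z/q$ are the colimits of those of the corresponding finite quotients. Hence we may choose $P$ so that $\omega$ comes from $H = \pi/P$, so that $\eta$ comes from $\overline{\Gamma} = \Gamma/(P \times P)$, and so that \eqref{eqn:corestriction} already holds in $H^4(H \times H,\Z/q)$.

Let $T$ be an $(H \times H)$-torsor over a field $K$, and let $E$ be the \'etale $K$-algebra with spectrum $T/\overline{\Gamma}$. By Kummer theory, $H^1(E,\Z/q^2) \to H^1(E,\Z/q)$ is surjective. So $\beta(\chi)$ pulls back to zero in $H^2(E,\Z/q)$. By \eqref{eqn:corestriction}, the class $\omega \times \omega$ takes the value zero on $T$.

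\noindent {\em Step 4.} The class $\omega$ takes the value $1$ on the image of $[\Sigma]$ in $H_2(H,\Z)$. Therefore $[\omega]$ has order $q$ in $H^2(H,k^*) = \Hom(H_2(H,\Z),k^*)$. Restriction to a Sylow $p$-subgroup preserves this order, as well as the vanishing of the invariant $\omega \times \omega$. We may thus assume that $H$ is a $p$-group. By Lemma \ref{lem:lowdegree}, the image of $\omega$ in $H^2_s(H,\Z/q)$ has order $q$. By Lemma \ref{lem:squarezero}, it is unramified.
\end{proof}

\begin{rem}
Proposition \ref{prop:kernel} gives only an upper bound for the kernel of $\kappa$, and we do not determine this kernel for arbitrary $G$ and $H$. In particular, we do not know whether a finite group that satisfies the K\"unneth formula against every finite group must have its stable cohomology detected by abelian subgroups.
\end{rem}

\end{document}
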